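\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\CH}{\widehat{CH}}
\newcommand{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\Spec}{Spec}
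\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf The Ring of Arithmetic Chern Classes\\ on a Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\wh x_1,\ldots,\wh x_n$ be the arithmetic first Chern classes of the dual tautological hermitian line bundles on the variety $F$ of complete flags over $\Spec\Z$. When a polynomial $h$ vanishes in the Chow ring of $F$, an algorithm of Tamvakis represents $h(\wh x_1,\ldots,\wh x_n)$ by an invariant differential form, and shows that the arithmetic Chern numbers are rational. We determine all the relations among the $\wh x_i$. The $\Q$-algebra generated by these classes and the constant Green function $1$ has a presentation in closed form, involving harmonic numbers. Its dimension is $n!$ plus the number of forests on $n$ labelled vertices, and it has an explicit basis and multiplication rule. We prove the presentation for the complete flag variety of every Chevalley group. For an arbitrary quotient $G/P$, we give a formula which lifts every relation among the characteristic forms of the Levi factor to the arithmetic Chow ring.
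\end{abstract}

\section{Introduction}
\label{intro}

The arithmetic Chow ring $\CH(X)$ of Gillet and Soul\'e combines the algebraic cycles on a variety $X$ over $\Z$ with the hermitian geometry of $X(\C)$. Generators and relations for the arithmetic Chern classes of the tautological bundles are known on projective spaces [GS2], on grassmannians [Ma], and on lagrangian and even orthogonal grassmannians [T2], [T3]. In these cases $X(\C)$ is a hermitian symmetric space, so each relation among the Chern classes in cohomology already holds among the Chern forms.

This fails for the variety $F$ of complete flags $E_1\subset\cdots\subset E_n$ in $\Z^n$. Give $E_i/E_{i-1}$ the metric induced from $\C^n$, put $\wh x_i=-\wh c_1(\ov{E_i/E_{i-1}})$, and let $x_i$ be the corresponding differential form. The main result of Tamvakis [T1] is an algorithm which, for $h$ in the ideal $\langle e_1,\ldots,e_n\rangle$ of elementary symmetric polynomials, represents $h(\wh x_1,\ldots,\wh x_n)$ by an invariant form. It implies that the arithmetic Chern numbers of $F$ are rational, and it was extended to the other classical groups in [T4], [T5]. The form obtained matters only modulo $\Img\partial+\Img\dbar$, and these papers do not determine the relations among the $\wh x_i$. In top degree, Kaiser and K\"ohler [KK] found a closed formula for the height of any flag variety, which by polarization gives the arithmetic Chern numbers of its line bundles.

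Our aim is to describe the ring in all degrees. Let $\ep\in\CH^1(F)$ be the class of the arithmetic cycle $(0,1)$. Rescaling the metric on a line bundle changes its class by a multiple of $\ep$. Let $\cR$ be the $\Q$-algebra generated by $\ep$ and the $\wh x_i$. Write $\cH_r=1+\frac12+\cdots+\frac1r$, and $\wh x_U=\sum_{i\in U}\wh x_i$ for $U\subset\{1,\ldots,n\}$. We prove (Theorem~\ref{pres}) that a {\em complete set of relations} for $\cR$ consists of
\begin{equation}
\label{rel1}
\ep^2=0,\qquad \wh x_1+\cdots+\wh x_n=0,\qquad \ep\,e_k(\wh x_1,\ldots,\wh x_n)=0\quad(2\le k\le n),
\end{equation}
together with one relation for each nonempty proper subset $U$:
\begin{equation}
\label{rel2}
\wh x_U^{\,d+1}=\ep\sum_{i\in U,\ j\notin U}\sgn(i-j)\sum_{r=1}^{d}\cH_r\,\wh x_U^{\,d-r}(\wh x_U-\wh x_i+\wh x_j)^r,\qquad d=|U|(n-|U|).
\end{equation}
The dimension of $\cR$ is $n!$ plus the number of forests on $n$ labelled vertices. These relations come from a single operator on polynomials,
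\[
Dh=\sum_{i<j}\int_0^1\frac{h-h(\ldots,(1-t)X_i+tX_j,\ldots,tX_i+(1-t)X_j,\ldots)}{t\,(X_i-X_j)}\,dt,
\]
in which the $i$-th and $j$-th arguments are the ones displayed. If the form $h(x)$ vanishes, then $h(\wh x)=\ep\,(Dh)(\wh x)$. Hence (Theorem~\ref{main}), for every polynomial $h$,
\[
h(\wh x)=0\quad\Longleftrightarrow\quad h(x)=0\ \mbox{ and }\ Dh\in\langle e_1,\ldots,e_n\rangle .
\]
We obtain a normal form for each $h(\wh x)$ and a multiplication rule which uses no Bott-Chern forms (Theorem~\ref{mult}). These three theorems are proved for $G/B$, where $G$ is any Chevalley group, the exceptional ones included.

The algebra generated by the forms $x_i$ was described by Shapiro and Shapiro [SS] and, in all types, by Postnikov, Shapiro and Shapiro [PSS]. At the end of [PSS] the authors ask how it is related to arithmetic Schubert calculus. We find that $\cR$ is a square zero extension of their algebra by the cohomology ring, and that the coboundary of $D$ is a cocycle for this extension. Their theorem and the formula of Kaiser and K\"ohler are the two main ingredients of our proof. What joins them is that $D$ becomes a module homomorphism on the ideal of relations among the forms.

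For an arbitrary parabolic subgroup $P$ we consider all characteristic classes of its Levi factor. On a partial flag variety these are the polynomials in the Chern classes of the tautological quotient bundles. Theorem~\ref{partial} lifts each relation among the characteristic forms to $\CH(G/P)$ by an explicit formula, and shows that this yields all the arithmetic relations. The ideal of relations among the forms is the kernel of an explicit linear map. We give generators for it in closed form only for $G/B$ and for the hermitian symmetric spaces. Finding them for general $P$ is part of another problem posed in [PSS], which we do not solve.

Notation and known results are collected in \S\ref{prelim}. In \S\ref{bcfs} we calculate the Bott-Chern forms that we need, and in \S\ref{images} we use them to prove a relative version of the formula of Kaiser and K\"ohler. The relations on $G/B$ are found in \S\ref{relations}, and the multiplication rule is given in \S\ref{asc}. Examples follow in \S\ref{ex}. Partial flag varieties are treated in \S\ref{pfvs}.

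\section{Preliminaries}
\label{prelim}

\subsection{Flag varieties and divided differences}
\label{flags}

Let $G$ be a simply connected semisimple Chevalley group over $\Z$, with split maximal torus $T$, roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W$. Put $N=|\Phi^+|$. Let $B$ be the Borel subgroup whose roots are the negative ones. For a parabolic subgroup $P\supset B$ we write $X_P=G/P$, and $L\supset T$ denotes the Levi factor of $P$. Gothic letters denote complex Lie algebras.

Let $S$ be the symmetric algebra over $\Q$ of the character group of $T$, viewed as a ring of polynomial functions on $\ft$. Let $I\subset S$ be the ideal generated by the $W$-invariants of positive degree. For any Levi subgroup $L\supset T$, with roots $\Phi_L$ and Weyl group $W_L$, set $\Phi_L^+=\Phi_L\cap\Phi^+$ and
\[
S_L=S^{W_L},\qquad I_L=I\cap S_L,\qquad \Delta_L=\prod_{\al\in\Phi_L^+}\al,\qquad
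\partial_Lf=\frac1{\Delta_L}\sum_{w\in W_L}\det(w)\,wf .
\]
By Chevalley's restriction theorem we also regard the elements of $S_L$ as invariant polynomials on $\fl$. For a root $\al$ put $\partial_\al f=(f-s_\al f)/\al$. This operator is $S^W$-linear, so it preserves $I$. The derivative of a polynomial in the direction $z$ is written $\nabla_z$.

A character $\la$ of $T$ gives a line bundle $\cL_\la=G\times^B\Z_\la$ on $X_B$. The map $\la\mapsto c_1(\cL_\la)$ identifies $H^*(X_P(\C),\Q)$ with $S_L/I_L$, and the Gysin map of $X_B\to X_P$ is induced by $\partial_L$ (see [BH]). In particular $\int_{X_B(\C)}f=\partial_Gf$ when $\deg f=N$.

For $G=SL_n$ we have $X_B=F$ and $S=\Q[X_1,\ldots,X_n]/(e_1)$. The positive roots are the $X_i-X_j$ with $i<j$, and $\cL_{X_i}$ is the dual of $E_i/E_{i-1}$.

\subsection{Arithmetic intersection theory}

We use the theory of [GS1], [GS2] with the conventions of [T1], \S2. Thus $\wt A(X_\R)$ is the space of real $(p,p)$-forms with the usual symmetry under complex conjugation, modulo $\Img\partial+\Img\dbar$. The map $a:\wt A(X_\R)\to\CH(X)$ sends $\eta$ to $(0,\eta)$, and $\om(y)$ is the closed form attached to $y\in\CH(X)$. One has $a(\eta)y=a(\eta\wedge\om(y))$, and $\adeg\,a(\eta)=\frac12\int\eta$ in top degree.

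The scheme $X=X_P$ has a cellular decomposition. Hence $CH(X)\simeq H^*(X(\C),\Z)$, and the sequence
\[
0\longrightarrow\wt A(X_\R)\stackrel{a}{\longrightarrow}\CH(X)\longrightarrow CH(X)\longrightarrow0
\]
is exact ([T1], \S6, and [KM]). So $\CH(X)$ is torsion free, and no relations are gained or lost by tensoring it with $\Q$, as we do from now on. By the $\partial\dbar$-lemma, $a$ induces an isomorphism
\begin{equation}
\label{ker}
a:H^*(X(\C),\R)\stackrel{\sim}{\longrightarrow}\Ker\om .
\end{equation}
Put $\ep=a(1)$. For $f\in S_L$ we write $\ep f$ for the image under $a$ of the cohomology class of $f$. Thus $\ep f=0$ if and only if $f\in I$.

\subsection{Curvature of homogeneous vector bundles}
\label{curv}

Choose a Chevalley basis of $\fg$ with $[e_\al,e_{-\al}]=\al^\vee$. Let $K\subset G(\C)$ be the associated compact form, so that $e_\al$ and $e_{-\al}$ are adjoint in unitary representations. Put $K_L=K\cap L(\C)$; then $X_P(\C)=K/K_L$. Write the Maurer-Cartan form of $K$ as
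\[
\theta=\theta_\ft+\sum_{\al\in\Phi^+}(\theta^\al e_\al-\ov\theta{}^\al e_{-\al}),
\qquad\mbox{and set}\qquad
\Om_{\al\be}=\frac{i}{2\pi}\,\theta^\al\wedge\ov\theta{}^\be .
\]
A subscript $\ft$ or $\fl$ denotes projection along the remaining root spaces. We identify forms on $X_P(\C)$ with their pullbacks to $K$. The $\theta^\al$ have type $(1,0)$.

By a {\em hermitian $L$-module} we mean a representation of $L$ on a free $\Z$-module $M$ of finite rank, with a $K_L$-invariant hermitian metric on $M_\C$ which is real on $M_\R$. It defines a hermitian vector bundle $\ov E_M=G\times^PM$ on $X_P$. The hermitian holomorphic connection of $\ov E_M$ is $d+\theta_\fl$. Its curvature, multiplied by $i/2\pi$, is the action on $M$ of
\[
\Theta_L=\frac{i}{2\pi}\Bigl(d\theta_\fl+\frac12[\theta_\fl,\theta_\fl]\Bigr)
=\sum_{\al,\be\in\Phi^+\setminus\Phi_L}[e_\al,e_{-\be}]_\fl\,\Om_{\al\be}
\]
(see [GrS]). We set
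\[
J_L=\{f\in S_L\ |\ f(\Theta_L)=0\}\subset I_L,\qquad \cC_L=S_L/J_L .
\]
The first expression for $\Theta_L$ shows that $J_L$ depends only on $L$, and not on the choice of positive roots.

For $L=T$ we write $J$ and $\cC$. Here $\la(\Theta_T)=\sum_{\al>0}\langle\la,\al^\vee\rangle\,\Om_{\al\al}$. If $d(\la)$ is the number of positive roots $\al$ with $\langle\la,\al^\vee\rangle\ne0$, then $\la^{d(\la)+1}\in J$, because $\Om_{\al\al}^2=0$.

\begin{prop}[{[PSS], \S2}]
\label{pss}
The ideal $J$ is generated by the powers $\la^{d(\la)+1}$, where $\la$ runs over the $W$-orbits of the fundamental weights. The dimension of $\cC$ is the number of linearly independent subsets of $\Phi^+$.
\end{prop}

We will use the following rule for integration along the fibers of $\pi:X_B\to X_P$. Suppose that a form on $X_B(\C)$ is a polynomial in the $\theta^\al$ and $\ov\theta{}^\al$, $\al\in\Phi_L^+$, and in the coordinates of $\Theta_L$. Let $p(\Theta_L)$ be the coefficient of the invariant volume form $\prod_{\al\in\Phi_L^+}\Om_{\al\al}$ of the fibers. Since $\Theta_L$ is horizontal and $K_L$-equivariant, the fiber integral is
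\begin{equation}
\label{fiber}
v_L\;p^\natural(\Theta_L),
\end{equation}
where $p^\natural$ is the average of the polynomial $p$ under $K_L$, and $v_L$ is the volume of a fiber. If $\Phi_L^+=\{\al\}$ then $v_L=1$, because $\cL_\la$ has degree $\langle\la,\al^\vee\rangle$ on the fibers.

\section{Bott-Chern forms and characteristic classes}
\label{bcfs}

Let $M$ be a hermitian $L$-module. Denote by $m_\mu$ the rank, and by $\Gamma_\mu$ the Gram determinant, of its weight lattice $M_\mu$. The power series
\[
\ch_M=\sum_\mu m_\mu e^\mu,\qquad \gamma_M=\sum_\mu(\log\Gamma_\mu)\,e^\mu
\]
are $W_L$-invariant, since $W_L$ has representatives in $L(\Z)\cap K_L$. Put
\[
c_P(M)=\wh{\ch}(\ov E_M)+a(\gamma_M)\in\CH(X_P).
\]
We have $\gamma_{M\otimes M'}=\gamma_M\ch_{M'}+\ch_M\gamma_{M'}$, and hence $c_P(M\otimes M')=c_P(M)c_P(M')$. If $M$ has an orthonormal $\Z$-basis of weight vectors, as for the tautological quotient bundles in type A, then $\gamma_M=0$.

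Let $P\subset P'$ be parabolic subgroups with Levi factors $L\subset L'$, and put $\Psi=\Phi_{L'}^+\setminus\Phi_L$. Choose a rational element $z\in\ft$ on which the roots of $L$ vanish and those in $\Psi$ take positive integer values. Let $\iota_s$ be the linear endomorphism of $\fl'$ which is the identity on $\fl'\cap\fp$ and multiplies $e_\al$ by $s^{\al(z)}$ for $\al\in\Psi$. For $\phi\in S_{L'}$ define
\begin{align*}
\Theta(s)&=\iota_s\Theta_{L'}+\sum_{\al,\be\in\Psi}\bigl(\iota_s[e_\al,e_{-\be}]-s^{\al(z)}[e_\al,e_{-\be}]\bigr)\Om_{\al\be},\\
\eta_\phi&=\int_0^1\bigl((\nabla_z\phi)(\Theta(s))-(\nabla_z\phi)(\Theta(0))\bigr)\frac{ds}{s}.
\end{align*}
The next lemma is the deformation argument of Bott and Chern [BC], applied to a homogeneous filtration (compare [T1], \S\S3, 4).

\begin{lemma}
\label{bc}
If $\pi:X_P\to X_{P'}$ is the projection and $M$ is a hermitian $L'$-module, then $\pi^*c_{P'}(M)=c_P(M)+a(\eta_{\ch_M})$.
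\end{lemma}
\pf
The eigenvalues of $z$ define a filtration of $\pi^*E_M$ whose associated graded bundle is $E_{M|L}$. Let $h$ be the metric on $M$, and put $h_s=h(s^{-z}\,\cdot\,,\cdot\,)$ for $0<s\le1$. For $\al\in\Psi$ the $h_s$-adjoint of $e_{-\al}$ is $s^{\al(z)}e_\al$. So the connection $d+\iota_s\theta_{\fl'}$ on $\pi^*E_M$ preserves $h_s$. It has the same $(0,1)$-part as $d+\theta_{\fl'}$, and is therefore the hermitian holomorphic connection of $h_s$.

The map $\iota_s$ is a Lie algebra homomorphism on $\fl'\cap\fp$ and on the opposite parabolic subalgebra. It follows that the curvature of this connection, multiplied by $i/2\pi$, is $\Theta(s)$. Moreover $\Theta(0)$ has values in $\fl'\cap\fp$ and has $\fl$-component $\Theta_L$, so $\Tr(ze^{\Theta(0)})=\Tr(ze^{\Theta_L})$.

Let $b(s)=\wh\ch(\pi^*E_M,h_s)-\wh\ch(E_{M|L},h_s)$. For a family of metrics $h_s$ with normalized curvature $\Theta$, the derivative of $\wh\ch$ is $-a(\Tr(h_s^{-1}\dot h_s\,e^{\Theta}))$, by [BC], \S3 and [GS2], Theorem 4.8. Here $h_s^{-1}\dot h_s=-z/s$, so
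\[
b(1)-b(s_0)=a\Bigl(\int_{s_0}^1\Tr\bigl(z(e^{\Theta(s)}-e^{\Theta(0)})\bigr)\frac{ds}{s}\Bigr).
\]
As $s_0\to0$ the integral tends to $\eta_{\ch_M}$.

By [T1], Theorem 2, the class $-b(s)$ is the image under $a$ of the Bott-Chern class of the filtration, for the metric $h_s$. The isometry $s^{-z/2}:(M_\C,h_s)\to(M_\C,h)$ changes the action of $e_{-\al}$, $\al\in\Psi$, into that of $u^{\al(z)}e_{-\al}$, where $u=\sqrt s$. These actions define a hermitian filtration over $X_P(\C)\times\C$ which is split at $u=0$. By functoriality, $b(s)$ is represented by forms which tend to zero with $s$. Since $\Img\partial+\Img\dbar$ is closed on a compact K\"ahler manifold, we conclude that $b(1)=a(\eta_{\ch_M})$.
\epf

\begin{lemma}
\label{parity}
For $\pi:X_B\to X_P$, take $z=\sum_{\al\in\Phi_L^+}\al^\vee$. Then $\pi_*(\eta_\phi\wedge\Delta_L(\Theta_T))=0$ for all $\phi\in S_L$.
\end{lemma}
\pf
Let $\phi$ be homogeneous of degree $k$. We have $\Theta_T=(\Theta_L)_\ft+\sum_{\al\in\Phi_L^+}\al^\vee\Om_{\al\al}$, so (\ref{fiber}) applies. It gives the fiber integral as $p_\phi(\Theta_L)$, where $p_\phi$ is an invariant polynomial on $\fl$ of degree $k-1$. The linear map $\phi\mapsto p_\phi$ is constructed from $\fl$, its compact form, $\ft$ and $\Phi_L^+$ alone. It therefore commutes with each automorphism of $\fl$ which preserves these data.

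Let $w_L$ be the longest element of $W_L$. Compose the Chevalley involution of $\fl$, which is $-1$ on $\ft$ and sends $e_\al$ to $-e_{-\al}$, with a representative of $w_L$ in $K_L$. The result is such an automorphism. It acts on $\ft$ by $-w_L$, and hence on the invariant polynomials of degree $j$ by $(-1)^j$. Thus $(-1)^kp_\phi=(-1)^{k-1}p_\phi$, and $p_\phi=0$.
\epf

\begin{prop}
\label{classes}
For each $P$ there is a unique homomorphism of graded rings $S_L\to\CH(X_P)$, written $\phi\mapsto\wh\phi=\wh\phi_P$, which sends $\ch_M$ to $c_P(M)$ for all hermitian $L$-modules $M$. It has the following properties.

{\em (i)} $\om(\wh\phi)=\phi(\Theta_L)$.

{\em (ii)} $\pi^*\wh\phi_{P'}=\wh\phi_P+a(\eta_\phi)$ for $\pi:X_P\to X_{P'}$ and $\phi\in S_{L'}$.

{\em (iii)} $\pi_*(\wh{\Delta_L\phi})_B=|W_L|\,\wh\phi_P$ for $\pi:X_B\to X_P$ and $\phi\in S_L$.
\end{prop}
\pf
For $P=B$ let $\wh\la=\wh c_1(\ov\cL_\la)$, where the generator of $\Z_\la$ has norm one. Then $\ov E_M=\bigoplus_\mu\ov\cL_\mu\otimes\ov M_\mu$ and $\wh c_1(\ov M_\mu)=-a(\log\Gamma_\mu)$, so $c_B(M)=\sum m_\mu e^{\wh\mu}$, as required.

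In general, define $\wh\phi_P$ by (iii). Apply Lemma~\ref{bc} to $\pi:X_B\to X_P$, multiply by $\wh\Delta_L$ and push forward. Since $\pi_*\wh\Delta_L=|W_L|$, the projection formula and Lemma~\ref{parity} show that $\ch_M$ is sent to $c_P(M)$. Modulo terms of degree greater than any given bound, every element of $S_L$ is a rational linear combination of the $\ch_M$. Uniqueness, multiplicativity, (i) and (ii) now follow from the corresponding properties of $c_P(M)$.
\epf

\noindent
{\bf Remark.} Let $h=\sum\phi_if_i\in I_L$, where the $\phi_i\in S^W$ are homogeneous of degree at least two and $f_i\in S_L$. Taking $P'=G$ in (ii) gives $\wh h=-a(\sum\eta_{\phi_i}\wedge f_i(\Theta_L))$. This represents $\wh h$ by an invariant form with rational coefficients, as the algorithm of [T1] does for $SL_n$.

\section{Calculating direct images}
\label{images}

For a root $\al$, let $s_{\al,t}:S\to S[t]$ be the ring homomorphism with
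\[
s_{\al,t}\la=\la-t\langle\la,\al^\vee\rangle\al=(1-t)\la+t\,s_\al\la
\]
for all weights $\la$. Define operators on $S$ by
\begin{align*}
D_\al f&=\int_0^1\frac{f-s_{\al,t}f}{t\,\al}\,dt=\sum_{k\ge1}\frac{(-\al)^{k-1}}{k\cdot k!}\,\nabla_{\al^\vee}^kf,\\
A_\al f&=\int_0^1s_{\al,t}f\,dt=\sum_{k\ge0}\frac{(-\al)^k}{(k+1)!}\,\nabla_{\al^\vee}^kf .
\end{align*}
Put $D_L=\sum_{\al\in\Phi_L^+}D_\al$ and $D=D_G$. The definitions give $D_{-\al}=-D_\al$, $wD_\al=D_{w\al}w$, and
\begin{equation}
\label{leibniz}
D_\al(\la f)=\la\,D_\al f+\langle\la,\al^\vee\rangle\,A_\al f .
\end{equation}

The automorphism of $S$ induced by $-w_L$ permutes $\Phi_L^+$, so it fixes $\Delta_L$ and commutes with $D_L$ and $\partial_L$. It acts on the elements of degree $j$ in $S_L$ by $(-1)^j$. The operator $\phi\mapsto\partial_LD_L(\Delta_L\phi)$ on $S_L$ commutes with it and has degree $-1$. Therefore
\begin{equation}
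\label{odd}
\partial_LD_L(\Delta_L\phi)=0\qquad(\phi\in S_L).
\end{equation}

\begin{prop}
\label{push}
For $\pi:X_B\to X_P$ and $f\in S$, we have
\[
\pi_*\wh f=\wh{\partial_Lf}+\ep\,\partial_LD_Lf .
\]
In particular, if $f$ has degree $N+1$, then
\begin{equation}
\label{kk}
\adeg\,\wh f=\frac12\int_{X_B(\C)}Df .
\end{equation}
\end{prop}
\pf
Modulo the subspaces $S^{s_\al}$, for $\al$ a simple root of $L$, we have $wf\equiv\det(w)f$ for $w\in W_L$. Hence $S$ is spanned by these subspaces and $\Delta_LS_L$. On $\Delta_LS_L$ the formula follows from Proposition~\ref{classes}(iii) and (\ref{odd}). So we may assume that $s_\al f=f$ for a simple root $\al$ of $L$.

Suppose first that $\Phi_L^+=\{\al\}$, and write $\Om=\Om_{\al\al}$. We may take $f=gq^k$, where $q=\al^2$ and $g$ is a polynomial in weights orthogonal to $\al^\vee$. Apply Proposition~\ref{classes}(ii) with $z=\al^\vee/2$. We have $\eta_\la=0$ for linear $\la\in S_L$, so $\wh g_B=\pi^*\wh g_P$. Also $\Theta(s)=\iota_s\Theta_L+(1-s)\al^\vee\Om$ and $(\nabla_zq)(Y)=2\al(Y_\ft)$, so $\eta_q=-4\Om$. Thus $\wh q_B=\pi^*\wh q_P+a(4\Om)$, and
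\[
\wh f_B=\pi^*\wh f_P+a\Bigl(4\Om\wedge g(\Theta_L)\sum_{j=0}^{k-1}\al(\Theta_T)^{2j}\,q(\Theta_L)^{k-1-j}\Bigr).
\]
The first term has direct image zero. In the second we may replace $\Theta_T$ by $(\Theta_L)_\ft$, since $\Om^2=0$, and then use (\ref{fiber}).

Let $Y$ be a point of the Lie algebra of $K_T$. As $Y'$ runs over the $K_L$-orbit of $Y$, which is a two-sphere in general, we have $\al(Y'_\ft)=(1-2t)\al(Y)$ with $t$ uniformly distributed in $[0,1]$. Hence $\pi_*\wh f=\ep p$, where
\[
p=4g\int_0^1\frac{\al^{2k}-(1-2t)^{2k}\al^{2k}}{\al^2-(1-2t)^2\al^2}\,dt
=\int_0^1\frac{f-s_{\al,t}f}{t(1-t)\,\al^2}\,dt=\frac2\al\,D_\al f=\partial_\al D_\al f .
\]
The last two equalities hold because $s_{\al,1-t}f=s_{\al,t}f$ and $s_\al D_\al f=-D_\al f$.

For general $L$, factor $\pi$ through the flag variety of the minimal parabolic subgroup attached to $\al$. The case just treated gives $\pi_*\wh f=\ep\,\partial_LD_\al f$. Since $s_\al$ permutes $\Phi_L^+\setminus\{\al\}$, the polynomial $(D_L-D_\al)f$ is fixed by $s_\al$. It is therefore killed by $\partial_L$, and so is $f$. This proves the first formula. To get (\ref{kk}), take $P=G$ and note that $S^W$ is zero in degree one.
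\epf

\noindent
{\bf Remark.} For $f=\la^{N+1}$, formula (\ref{kk}) is a restatement of the height formula of [KK], which is deduced there from the Jantzen sum formula. Direct images on projective bundles were calculated by means of Bott-Chern forms in [GS2], \S5 and [Mo].

\section{Relations among arithmetic Chern classes}
\label{relations}

Until \S\ref{pfvs} we work on $X_B$. Let $\cR\subset\CH(X_B)$ be the $\Q$-algebra generated by $\ep$ and the classes $\wh\la$.

\begin{lemma}
\label{linear}
We have $A_\al J\subset I$ for every root $\al$. Consequently $D(gh)\equiv g\,Dh\pmod I$ for all $g\in S$ and $h\in J$.
\end{lemma}
\pf
By Proposition~\ref{pss}, $J$ is spanned by the products $\la^eg$ with $e>d(\la)$ and $g\in S$. Put $c=\langle\la,\al^\vee\rangle$. If $c=0$, then $A_\al(\la^eg)=\la^eA_\al g\in J\subset I$.

If $c\ne0$, then $S$ is generated by $\la$ and the weights orthogonal to $\al^\vee$. After expanding $g$ in powers of $\la$, we may assume that $g$ is a polynomial in the latter weights, which are fixed by $s_{\al,t}$. Then
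\[
A_\al(\la^eg)=g\int_0^1(\la-tc\al)^e\,dt=\frac{g\,\partial_\al(\la^{e+1})}{c\,(e+1)} .
\]
This lies in $I$, because $\la^{e+1}\in I$. The second assertion follows from (\ref{leibniz}) by induction on the degree of $g$.
\epf

\begin{thm}
\label{main}
If $h\in J$, then $\wh h=\ep\,Dh$. For any $h\in S$, we have $\wh h=0$ in $\CH(X_B)$ if and only if $h\in J$ and $Dh\in I$.
\end{thm}
\pf
Let $h\in J$ be homogeneous of degree $k$. We may assume $k\le N+1$, since otherwise both sides vanish. By (\ref{ker}) there is a unique real cohomology class $\delta$ with $\wh h=a(\delta)$. For $g\in S$ of degree $N+1-k$, formula (\ref{kk}) and Lemma~\ref{linear} give
\[
\int g\,\delta=2\,\adeg(\wh g\,\wh h)=\int D(gh)=\int g\,Dh .
\]
By Poincar\'e duality, $\delta$ is the class of $Dh$. The second assertion follows, because $\wh h=0$ forces $h(\Theta_T)=\om(\wh h)=0$.
\epf

\begin{thm}
\label{pres}
For every weight $\la$ and every $d\ge d(\la)$, we have
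\begin{equation}
\label{power}
\wh\la^{\,d+1}=-\ep\sum_{\al\in\Phi^+}\langle\la,\al^\vee\rangle\sum_{r=1}^d\cH_r\,\la^{d-r}(s_\al\la)^r .
\end{equation}
The algebra $\cR$ is the quotient of $S[\ep]$ by the relations $\ep^2=0$ and $\ep I=0$, together with the relations {\em (\ref{power})} for $\la$ in the $W$-orbits of the fundamental weights and $d=d(\la)$. There is an exact sequence
\begin{equation}
\label{ext}
0\longrightarrow S/I\stackrel{\ep}{\longrightarrow}\cR\stackrel{\om}{\longrightarrow}\cC\longrightarrow0,
\end{equation}
and $\dim\cR$ equals $|W|$ plus the number of linearly independent subsets of $\Phi^+$.
\end{thm}
\pf
Put $c=\langle\la,\al^\vee\rangle$ and $\la'=s_\al\la$. Then $A_\al(\la^j)=\frac1{j+1}\sum_{r=0}^j\la^{j-r}\la'^r$. Iterating (\ref{leibniz}), and setting $\cH_0=0$, we get
\begin{align*}
D_\al(\la^{d+1})&=c\sum_{j=0}^d\la^{d-j}A_\al(\la^j)=c\sum_{r=0}^d(\cH_{d+1}-\cH_r)\,\la^{d-r}\la'^r\\
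&=\cH_{d+1}\,\partial_\al(\la^{d+1})-c\sum_{r=1}^d\cH_r\,\la^{d-r}\la'^r .
\end{align*}
Since $\la^{d+1}\in J\subset I$, the first term on the last line lies in $I$. Theorem~\ref{main} now gives (\ref{power}).

Suppose that $f+\ep g\in S[\ep]$ maps to zero in $\cR$. Applying $\om$ shows that $f\in J$. By Proposition~\ref{pss}, the listed relations then reduce $f+\ep g$ to an element $\ep g'$. This also maps to zero, so $g'\in I$ by (\ref{ker}). Thus the list of relations is complete.

The same reduction shows that the kernel of $\om$ on $\cR$ is $\ep S$. This proves (\ref{ext}), and the dimension follows from Proposition~\ref{pss}.
\epf

For $G=SL_n$, the conjugates of the fundamental weights are the sums $X_U=\sum_{i\in U}X_i$, and $d(X_U)=|U|(n-|U|)$. If $i\in U$ and $j\notin U$, the positive root $\al=\pm(X_i-X_j)$ satisfies $\langle X_U,\al^\vee\rangle=\sgn(j-i)$ and $s_\al X_U=X_U-X_i+X_j$. The independent subsets of $\Phi^+$ are the forests on $\{1,\ldots,n\}$. This gives the relations (\ref{rel1}), (\ref{rel2}) and the dimension stated in \S\ref{intro}.

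\section{Arithmetic Schubert calculus}
\label{asc}

By Theorem~\ref{main}, the class
\[
\sigma(f)=\wh f-\ep\,Df
\]
depends only on the image of $f$ in $\cC$. Thus $\sigma:\cC\to\cR$ is a linear splitting of (\ref{ext}).

\begin{thm}
\label{mult}
Every element of $\cR$ is uniquely of the form $\sigma(f)+\ep u$, with $f\in\cC$ and $u\in S/I$. The normal form of $\wh h$ is $\sigma(h)+\ep\,Dh$. The product is given by $\ep u\cdot\ep v=0$, $\ \sigma(f)\cdot\ep u=\ep fu$, and
\[
\sigma(f)\,\sigma(g)=\sigma(fg)+\ep\bigl(D(fg)-f\,Dg-g\,Df\bigr),
\]
where any polynomial representatives of $f$ and $g$ may be used.
\end{thm}
\pf
The first two statements follow from (\ref{ext}) and the definition of $\sigma$. For the rest, expand the products using $\ep^2=0$ and $\ep\wh f=\ep f$.
\epf

Combining the definition of $\sigma$ with (\ref{leibniz}), we obtain

\begin{cor}[Arithmetic Chevalley formula]
For every weight $\la$ and $f\in\cC$,
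\[
\wh\la\cdot\sigma(f)=\sigma(\la f)+\ep\sum_{\al\in\Phi^+}\langle\la,\al^\vee\rangle\,A_\al f .
\]
\end{cor}

For $G=SL_n$, Postnikov and Shapiro ([PS], \S11) give a basis of $\cC$. It consists of the monomials in $X_1,\ldots,X_{n-1}$ which are divisible by none of
\[
X_{\min U}\prod_{i\in U}X_i^{\,n-|U|},\qquad\emptyset\ne U\subset\{1,\ldots,n-1\}.
\]
By (\ref{ext}), the same monomials in the $\wh x_i$, together with the classes $\ep\,\mathfrak S_w$ of the Schubert polynomials for the permutations $w$ of $\{1,\ldots,n\}$, form a basis of $\cR$. The correction terms $\wt{\mathfrak S}_w$ in the arithmetic Schubert calculus of [T1], \S8 have the normal form $\sigma(\mathfrak S_w)+\ep\,D\mathfrak S_w$.

\section{Examples}
\label{ex}

\subsection{Powers of one class}

Let $G=SL_n$ with $n\ge3$. Formula (\ref{power}) gives
\[
\wh x_i^{\,d+1}=\ep\sum_{j\ne i}\sgn(i-j)\sum_{r=1}^d\cH_r\,X_i^{d-r}X_j^r\qquad(d\ge n-1).
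\]
For $i=1$ and $d=n-1$ this is the relation $\wh x_1^{\,n}=(\cH_1+\cdots+\cH_{n-1})\,\ep X_1^{n-1}$ of [GS2] on projective space. It implies that $\wh x_1^{\,n+1}=0$.

The middle classes behave differently. Modulo $I$ we have $X_i^n=0$ and $X_i^{n-2}X_j^{n-1}=-X_i^{n-1}X_j^{n-2}$, so
\[
\wh x_i^{\,2n-2}=\frac{2\ep}{n-1}\,X_i^{n-1}\sum_{j>i}X_j^{n-2},\qquad \wh x_i^{\,2n-1}=0 .
\]
The classes $X_i^{n-1}X_j^{n-2}$, $j\ne i$, are nonzero and have sum zero. They satisfy no other linear relation, since the standard representation of a symmetric group is irreducible. Hence $\wh x_i^{\,2n-2}\ne0$ for $1<i<n$.

\subsection{Intersections in $F_{1,2,3}$}

For $n=3$ the algebra $\cR$ has dimension $6+7=13$, and the relations (\ref{rel2}) become
\[
\wh x_1^{\,3}=\frac52\,\ep X_1^2,\qquad \wh x_2^{\,3}=\frac12\,\ep(X_1^2-X_3^2),\qquad \wh x_3^{\,3}=-\frac52\,\ep X_3^2 .
\]
Eliminating $\ep$ gives a relation among the Chern classes alone:
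\[
\wh x_1^{\,3}-5\,\wh x_2^{\,3}+\wh x_3^{\,3}=0 .
\]
The relations also give the numbers $\adeg(\wh x_1^{\,k_1}\wh x_2^{\,k_2}\wh x_3^{\,k_3})$, which are symmetric in $k_1$ and $k_3$:
\begin{center}
\begin{tabular}{|c|ccccccccc|}\hline
$k_1k_2k_3$ & 400 & 310 & 301 & 220 & 211 & 202 & 130 & 121 & 040\\ \hline
\rule{0pt}{14pt}$4\,\adeg$ & $0$ & $5$ & $-5$ & $-3$ & $-2$ & $7$ & $-1$ & $4$ & $2$\\ \hline
\end{tabular}
\end{center}
The height in the pluri-Pl\"ucker embedding is therefore $\adeg((2\wh x_1+\wh x_2)^4)=41/2$.

The 1996 preprint version of [T1] lists $-1,-4,9,2$ for the exponents $220$, $211$, $202$, $121$, and obtains the height $65/2$. Those values need correcting: the entries for $211$, $121$ and $112$ must have sum zero, because $\wh x_1+\wh x_2+\wh x_3=0$.

\section{Partial flag varieties}
\label{pfvs}

Let $P$ be any parabolic subgroup containing $B$. Let $\cR_P\subset\CH(X_P)$ be the $\Q$-algebra generated by $\ep$ and the classes $\wh f$, $f\in S_L$. For a Levi subgroup $L'\supset L$, define two maps from $S_L$ to $S_{L'}$ by
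\[
\tau_{L'}(f)=\frac{\partial_{L'}(\Delta_Lf)}{|W_L|},\qquad
\kappa_{L'}(f)=\frac{\partial_{L'}D_{L'}(\Delta_Lf)}{|W_L|}.
\]
The ring $S_L$ is a free $S_{L'}$-module and $\tau_{L'}$ is $S_{L'}$-linear. The pairing $\tau_{L'}(fg)$ is perfect, since modulo the elements of positive degree in $S_{L'}$ it is the Poincar\'e pairing of $L'/(L'\cap P)$. Choose homogeneous dual bases $\{f_\nu\}$ and $\{g_\nu\}$, so that
\begin{equation}
\label{dual}
g=\sum_\nu\tau_{L'}(gf_\nu)\,g_\nu\qquad(g\in S_L).
\end{equation}

Call $L'$ {\em adjacent} to $L$ if its semisimple rank exceeds that of $L$ by one. We do not require $L'$ to be the Levi factor of a parabolic subgroup containing $P$. Each root outside $\Phi_L$ is a root of exactly one adjacent $L'$. Define an operator on $S_L$ by
\[
\cD h=\sum_{L'\ {\rm adjacent}}\ \sum_\nu f_\nu\,\kappa_{L'}(g_\nu h),
\]
using for each $L'$ its own dual bases. The following lemma takes the place of Lemma~\ref{linear}. Its proof needs no generators of $J_L$; instead we change the complex structure on $K/K_L$.

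\begin{lemma}
\label{linear2}
If $h\in J_L$ and $\phi\in S_{L'}$, then $\kappa_{L'}(\phi h)\equiv\phi\,\kappa_{L'}(h)\pmod I$.
\end{lemma}
\pf
The ideals $I$ and $J_L$ do not depend on $\Phi^+$, and $\kappa_{L'}$ depends only on $\Phi_{L'}^+$. Choose a parabolic subgroup $P'$ with Levi factor $L'$, and replace $B$ and $P$ by the products of $B\cap L'$ and $P\cap L'$ with the unipotent radical of $P'$. This changes neither $L$ nor $\Phi_{L'}^+$, and now there is a projection $\pi:X_P\to X_{P'}$. Propositions~\ref{classes}(iii) and~\ref{push} give
\begin{equation}
\label{relpush}
\pi_*\wh f=\wh{\tau_{L'}(f)}+\ep\,\kappa_{L'}(f)\qquad(f\in S_L).
\end{equation}

By (\ref{ker}), $\wh h=a(\delta)$ for a cohomology class $\delta$ on $X_P(\C)$. Applying $\om$ to (\ref{relpush}) shows that $\tau_{L'}(h)\in J_{L'}$, so $\wh{\tau_{L'}(h)}=a(\delta')$ for a cohomology class $\delta'$ on $X_{P'}(\C)$. Hence the class of $\kappa_{L'}(h)$ is $\pi_*\delta-\delta'$.

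Since $f\mapsto\wh f$ is multiplicative and $\tau_{L'}$ is $S_{L'}$-linear, replacing $h$ by $\phi h$ multiplies both $\delta$ and $\delta'$ by the class of $\phi$. The projection formula in cohomology completes the proof.
\epf

\begin{thm}
\label{partial}
If $h\in J_L$, then $\wh h=\ep\,\cD h$ in $\CH(X_P)$. For any $h\in S_L$, we have $\wh h=0$ if and only if $h\in J_L$ and $\cD h\in I$. If $h_1,\ldots,h_m$ generate $J_L$, then
\[
\cR_P\simeq S_L[\ep]\big/\bigl(\ep^2,\ \ep I_L,\ h_1-\ep\,\cD h_1,\ \ldots,\ h_m-\ep\,\cD h_m\bigr),
\]
and $\dim\cR_P=|W/W_L|+\dim\cC_L$.
\end{thm}
\pf
For $\psi\in S_{L'}$ of degree $N-|\Phi_{L'}^+|$, put $\ell_{L'}(\psi)=\partial_G(\Delta_{L'}\psi)/|W_{L'}|\in\Q$. This functional vanishes when $\psi\in I$. For $u\in S$ of degree $N$ we have $\partial_Gu=\ell_{L'}(\partial_{L'}u)$. In particular $\int_{X_P(\C)}f=\ell_{L'}(\tau_{L'}f)$ for $f\in S_L$ of degree $\dim X_P(\C)$.

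Now let $f\in S_L$ have degree $\dim X_P(\C)+1$. By Proposition~\ref{classes}(iii) and (\ref{kk}), we have $2\,\adeg\,\wh f=\partial_GD(\Delta_Lf)/|W_L|$. Write $D=D_L+\sum_{L'}(D_{L'}-D_L)$, the sum being over the adjacent $L'$. The terms $D_L$ contribute nothing, by (\ref{odd}). Therefore
\[
2\,\adeg\,\wh f=\sum_{L'}\ell_{L'}(\kappa_{L'}f).
\]

Let $h\in J_L$ be homogeneous, with $\wh h=a(\delta)$, and let $g\in S_L$ have degree complementary to that of $\delta$. By (\ref{dual}) and Lemma~\ref{linear2}, applied to the elements $g_\nu h$ of $J_L$,
\[
\kappa_{L'}(gh)\equiv\sum_\nu\tau_{L'}(gf_\nu)\,\kappa_{L'}(g_\nu h)
=\tau_{L'}\Bigl(g\sum_\nu f_\nu\,\kappa_{L'}(g_\nu h)\Bigr)\pmod I .
\]
Apply $\ell_{L'}$ and sum over $L'$. This gives
\[
\int g\,\delta=2\,\adeg(\wh g\,\wh h)=\int g\,\cD h ,
\]
so $\delta$ is the class of $\cD h$, by Poincar\'e duality. The remaining assertions follow from (\ref{ker}), exactly as in Theorems~\ref{main} and~\ref{pres}.
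\epf

For $P=B$ the adjacent Levi subgroups correspond to the positive roots $\al$. With the dual bases $(1,\al/2)$ and $(\al/2,1)$, formula (\ref{leibniz}) and the identity $\partial_\al A_\al=0$ give $\cD=D$.

For a partial flag variety of $SL_n$, the variables fall into blocks $Y_1,\ldots,Y_r$, one for each tautological quotient bundle $Q_p$. The class $\wh c_k(\ov Q_p)$ is the image of $e_k(-Y_p)$. An adjacent Levi subgroup merges two blocks $Y_p$ and $Y_q$, with $p<q$. Dual bases are supplied by the Cauchy identity for Schur polynomials,
\[
\prod_{x\in Y_p,\ y\in Y_q}(x-y)=\sum_\nu s_\nu(Y_p)\,s_{\nu^*}(-Y_q).
\]
Here $\nu$ runs over the partitions in the $|Y_p|\times|Y_q|$ rectangle, and $\nu^*$ is the conjugate of the complement of $\nu$. Indeed, with $f_\nu=s_\nu(Y_p)$ and $g_\nu=s_{\nu^*}(-Y_q)$, the right side of (\ref{dual}) is a sum over $W_{L'}/W_L$ in which only the trivial coset contributes. Writing $\kappa_{pq}$ for $\kappa_{L'}$, we get
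\[
\cD h=\sum_{p<q}\sum_\nu s_\nu(Y_p)\,\kappa_{pq}\bigl(s_{\nu^*}(-Y_q)\,h\bigr).
\]

Finally, suppose that there is a $z\in\ft$ on which the roots of $L$ vanish and all other positive roots take the value $1$. Then $X_P(\C)$ is a hermitian symmetric space, and the presentation takes a simpler form.

\begin{cor}
In this case, let $\phi_1,\ldots,\phi_l$ be homogeneous generators of $S^W$, of degrees $k_1,\ldots,k_l\ge2$. Then $\cR_P$ is the quotient of $S_L[\ep]$ by the relations $\ep^2=0$ and
\[
\phi_i=\cH_{k_i-1}\,\ep\,\nabla_z\phi_i\qquad(1\le i\le l).
\]
\end{cor}
\pf
Invariant forms on $X_P(\C)$ are harmonic, so $J_L=I_L$, and this ideal is generated by the $\phi_i$. Apply Proposition~\ref{classes}(ii) with $P'=G$. Here $\Theta(s)=(1-s)\Theta_L$, so
\[
\wh\phi_i=-a(\eta_{\phi_i})=\ep\,\nabla_z\phi_i\int_0^1\frac{1-(1-s)^{k_i-1}}{s}\,ds=\cH_{k_i-1}\,\ep\,\nabla_z\phi_i .
\]
These relations and $\ep^2=0$ imply $\ep I_L=0$. The result now follows from Theorem~\ref{partial}.
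\epf

With rational coefficients, this recovers the relations of [Ma], [T2] and [T3]. It also covers the quadrics and the two exceptional hermitian symmetric spaces.

\end{document}
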